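\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title{Singularity of harmonic measure in anti-holomorphic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
The harmonic measure of the Mandelbrot set is equal to its bifurcation measure. We show that for the tricorn these two measures are mutually singular. Almost every parameter ray lands at a Collet--Eckmann parameter, at which the parameter plane and the dynamical plane are related by a non-conformal linear map, and Brownian motion misses these parameters. We also show that the hyperbolic components of odd period carry a part, but not all, of the harmonic measure.
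\end{abstract}

\maketitle

\section{Introduction}

For $c\in\C$, let $Q_c(z)=z^2+c$ and $f_c(z)=\bar z^2+c$. The parameters with connected Julia set form the Mandelbrot set $\cM$ in the first family and the \emph{tricorn} $\cM^*$ in the second \cite{CHRS}, \cite{Mi}. The tricorn is a real slice of the connectedness locus of the family $(z^2+a)^2+b$, and it is one of the simplest places in which higher-dimensional phenomena can be observed.

Much of our knowledge of $\partial\cM$ rests on one coincidence: the B\"ottcher coordinate of the critical value is the Riemann map of the complement of $\cM$ \cite{DH}. Consequently, the landing point of a random parameter ray has the same law as the point where a Brownian path from infinity first hits $\cM$. Graczyk and \'Swi\c atek \cite{GS00} and Smirnov \cite{Sm} proved that this measure is carried by Collet--Eckmann parameters.

For the tricorn, the B\"ottcher coordinate of the critical value is only a real-analytic diffeomorphism \cite{Na}, and we get two measures. The first is the \emph{bifurcation measure} $\mu$, the law of the landing point $c(\theta)$ of a parameter ray $\cR(\theta)$ of random angle. It was constructed by Gauthier and Vigny \cite{GV}, who showed that it describes the distribution of Misiurewicz parameters. The second is the \emph{harmonic measure} $\omega$, which records how much of $\partial\cM^*$ can be reached from outside.

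So far, what can be reached from outside has been studied qualitatively. Hubbard and Schleicher \cite{HS} showed that decorations accumulate on whole arcs in the boundaries of hyperbolic components of odd period. On the other hand, Inou and Mukherjee \cite{IM} found undecorated boundary arcs, and Inou and Kawahira \cite{IK} found them on infinitely many components. Such an arc has positive harmonic measure and is not charged by $\mu$, so $\omega\ne\mu$. This leaves two questions. Do the measures agree, up to a density, away from these arcs? And does $\omega$ have any mass away from them? We answer both.

\begin{thm}\label{thm:main}
The harmonic measure and the bifurcation measure of the tricorn are mutually singular. Moreover, for almost every $\theta$ there exists $\varepsilon>0$ such that the set of prime ends between two landing rays $\cR(\theta-h)$ and $\cR(\theta+h)$ has harmonic measure $O(h^{1+\varepsilon})$ as $h\to0$.
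\end{thm}

The singularity comes from the relation between the parameter plane and the dynamical plane. Let $z_k$ be $f_c^k(c)$ for even $k$ and its complex conjugate for odd $k$, and put
\begin{equation}\label{eqn:AB}
 D_k=\prod_{j<k}2z_j,\qquad
 A=\sum_{k\ge0\text{ even}}\frac1{D_k},\qquad
 B=\sum_{k\ge1\text{ odd}}\frac1{D_k}.
\end{equation}
We say that $c$ is \emph{Collet--Eckmann} if $|D_k|$ grows exponentially. In this case, moving the parameter by a small vector $v$ has nearly the same effect on the critical orbit as moving the critical value by $Av+B\bar v$ in a fixed dynamical plane. For $c=-2$ we have $A=\frac{14}{15}$ and $B=-\frac4{15}$, which accounts for the aspect ratio $9:5$ found in \cite{IK}.

\begin{thm}\label{thm:typical}
For almost every $\theta$, the parameter $c(\theta)$ is Collet--Eckmann and satisfies $0<|B|<|A|$.
\end{thm}

Theorem~\ref{thm:main} is not explained by the undecorated arcs:

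\begin{thm}\label{thm:mass}
Let $\cO$ be the union of the boundaries of all hyperbolic components of odd period. Then $0<\omega(\cO)<1$. In fact, in every neighborhood of $-2$, the parameters satisfying $|D_k|\ge e^{\sqrt k}$ for all $k$ have positive harmonic measure.
\end{thm}

Thus $\partial\cM^*$ carries three mutually singular non-zero measures: the harmonic measure on the arcs, the harmonic measure off the arcs, and $\mu$. We do not determine the dynamics of $\omega$-almost every parameter outside $\cO$.

The similarity between $\cM$ and Julia sets goes back to Tan Lei \cite{Ta}. It was extended by Rivera-Letelier \cite{RL} and, to typical parameters, by Graczyk and \'Swi\c atek \cite{GS17}. Kawahira \cite{Ka} obtained a similarity up to a real-linear map at Misiurewicz parameters of the tricorn. Our proof of the Collet--Eckmann property follows the combinatorial strategy of \cite{Sm}, and that of $|A|\neq|B|$ is Levin's argument \cite{Le}. Theorem~\ref{thm:mass} uses the parameter exclusion of Benedicks and Carleson \cite{BC}, with length replaced by harmonic measure.

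The main new steps are the proof that $B\ne0$ almost everywhere and the deduction of singularity from it. The idea of the latter is as follows. If the Riemann map and the B\"ottcher map had proportional boundary values in a scaling limit, then a conformal map would agree with a non-conformal linear map along a piece of a Julia set. This piece would have a Schwarz function (compare \cite{Sa}), so it would be an analytic arc.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the two measures and the puzzle. In Section~\ref{sec:good} we show that for a random angle there are many times at which a puzzle piece pulls back univalently to the critical value. Section~\ref{sec:derivative} turns this into estimates of derivatives, and Section~\ref{sec:scaling} describes the scaling limits of the complement of $\cM^*$. Theorems~\ref{thm:typical}, \ref{thm:main} and \ref{thm:mass} are proved in Sections~\ref{sec:nonconformal}, \ref{sec:main} and \ref{sec:mass} respectively.

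\section{Preliminaries}\label{sec:prelim}

We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The disk of center $x$ and radius $r$ is denoted by $\D(x,r)$.

\subsection{The tricorn}

Let $K_c$ be the filled Julia set of $f_c$. Both $\cM^*$ and, for $c\in\cM^*$, the set $K_c$ are contained in $\overline{\D(0,2)}$. Let $\psi_c$ be the inverse of the B\"ottcher coordinate, so that $\psi_c(\bar\zeta^2)=f_c(\psi_c(\zeta))$. The map $f_c$ multiplies external angles by $-2$.

By Nakane's theorem \cite{Na}, $\Phi(c)=\psi_c^{-1}(c)$ is a diffeomorphism from $\C\setminus\cM^*$ onto $\C\setminus\overline\D$. It preserves orientation, since $\Phi(c)\sim c$ at infinity. The parameter ray of angle $\theta$ is $\cR(\theta)=\Phi^{-1}(\{re^{2\pi i\theta}\mid r>1\})$.

\subsection{The two measures}

\begin{thm}[Gauthier--Vigny \cite{GV}, Kiwi \cite{Ki}]\label{thm:landing}
For almost every $\theta$, the ray $\cR(\theta)$ lands at a parameter $c(\theta)$ for which all cycles are repelling and the critical orbit is infinite.
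\end{thm}

The landing is proved in \cite{GV}. The other two properties come from \cite[Theorem~1]{Ki} applied to $f_c^2$, whose critical portrait along $\cR(\theta)$ consists of irrational angles and has aperiodic kneading for almost every $\theta$.

The measure $\mu$ is the image of the Lebesgue measure under $\theta\mapsto c(\theta)$. By the threefold rotational symmetry of the family, it suffices to consider $\theta\in(\frac13,\frac23)$, and we do so from now on.

Let $\varphi:\hat\C\setminus\cM^*\to\hat\C\setminus\overline\D$ be the Riemann map with positive derivative at infinity. The measure $\omega$ is the image of normalized arc length under the radial limits of $\varphi^{-1}$. If $\cR(\theta)$ lands, then $\varphi(\cR(\theta))$ lands at a point $e^{i\xi(\theta)}$, and different landing points give different values of $\xi$ \cite[Chapter~2]{Po}. Since the rays are disjoint, $\xi$ can be chosen non-decreasing. We extend it to a monotone function on $(\frac13,\frac23)$ and denote its Stieltjes measure by $\nu$.

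We need two standard estimates.

\begin{lem}\label{lem:conformal}
\begin{enumerate}
\item For $x\in\cM^*$ and $0<s<r<1$, we have $\omega(\D(x,s))\le C(s/r)^{1/2}\,\omega(\D(x,r))$, where $C$ is an absolute constant.
\item Let $h:\hat\C\setminus\cM^*\to\D$ be a conformal isomorphism with $d=\dist(h^{-1}(0),\cM^*)\le1$, and let $E\subset\C\setminus\cM^*$ be connected. Then $\diam h(E)\to0$ as $\diam E/d\to0$, uniformly in $h$ and $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $s<r/4$. Start a Brownian path on $\partial\D(x,r/2)$ and stop it on $\cM^*$. By Beurling's projection theorem \cite[Chapter~III]{GM}, it reaches $\D(x,s)$ with probability $O((s/r)^{1/2})$, whereas it stops in $\D(x,r)$ with probability bounded below. Now apply the strong Markov property.

(2) If $E$ meets $\D(h^{-1}(0),d/2)$, use the Schwarz lemma. Otherwise, Wolff's length--area lemma \cite[\S2.2]{Po} gives a circle which separates $E$ from $h^{-1}(0)$ and whose image under $h$ has small total length.
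\end{proof}

\subsection{Puzzles}

Let $\theta$ be as in Theorem~\ref{thm:landing}, and write
\[
 c=c(\theta),\qquad c_k=f_c^k(c),\qquad \theta_k=(-2)^k\theta .
\]
The fixed angles $\frac13$ and $\frac23$ lie on the same side of the diameter joining the two preimages of $\theta$, so their dynamical rays land together for all parameters on $\cR(\theta)$. Recall that a ray landing at a repelling preperiodic point whose orbit avoids $0$ moves continuously with the parameter, together with its landing point \cite{DH}. Hence these two rays land at a common fixed point $\alpha$ for $f_c$ as well. Let $\beta$ be the landing point of the ray of angle $0$.

The two rays cut the closed disk bounded by an equipotential into two \emph{pieces of depth $0$}. Their pullbacks by $f_c^m$ are the pieces of depth $m$, and $P_m(z)$ denotes the one containing $z$. The critical orbit avoids $\alpha$. Therefore each piece is a closed Jordan domain, and the puzzle of a given depth moves continuously over a neighborhood of $c$ in $\C$. The angles of the rays entering a piece form its \emph{class}. Passing to the limit along $\cR(\theta)$, we see that $\theta_k$ belongs to the class of $P_m(c_k)$.

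The points of $(3\cdot2^m)^{-1}\Z$ divide the circle into half-open \emph{arcs of level $m$}. Let $I_m(\theta)$ be the one containing $\theta$. Up to endpoints, every class of depth $m$ is a union of arcs of level $m$. The preimage of the class of $\theta$ is a single class, and the preimage of any other class is split into two classes by the diameter above. By induction, the classes of depth $m$, and the one among them containing $\theta$, depend only on $I_m(\theta)$. Since $0$ and $c$ lie in different pieces of depth $0$, two consecutive pullbacks of a piece are never both ramified. Therefore
\begin{equation}\label{eqn:class}
 \text{every class of depth $m$ has measure at most }2^{-\lfloor m/2\rfloor}.
\end{equation}

\subsection{Complexification}

For $(a,b)\in\C^2$, put $z_0(a,b)=b$ and
\[
 z_{k+1}(a,b)=
 \begin{cases}
 z_k(a,b)^2+a& k\text{ even},\\
 z_k(a,b)^2+b& k\text{ odd},
 \end{cases}
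 \qquad D_k(a,b)=\prod_{j<k}2z_j(a,b).
\]
For $(a,b)=(\bar c',c')$ we write $z_k(c')$ and $D_k(c')$, and we omit the argument when $c'=c$. This agrees with \eqref{eqn:AB}. Let $Z_k$ be the holomorphic polynomial equal to $f_c^k$ for even $k$ and to $\overline{f_c^k}$ for odd $k$. Then $Z_k(c)=z_k$ and $Z_k'(c)=D_k$.

\section{Good times}\label{sec:good}

In this section $\theta$ is uniformly distributed on $(\frac13,\frac23)$, and $\cF_m$ is the $\sigma$-algebra generated by the arcs of level $m$. Fix $L=100$.

\begin{defn}
An even integer $t>n\ge0$ is \emph{free after $n$} if
\begin{enumerate}
\item[(a)] $c_k\notin P_{L+t-k}(c)$ for $n<k\le t$, and
\item[(b)] $\alpha\notin P_L(c_{t+L})$.
\end{enumerate}
It is a \emph{good time} if it is free after $0$.
\end{defn}

These are conditions on $I_{t+2L}(\theta)$. If $n$ is good and $t$ is free after $n$, then $t$ is good. At a good time $t$, condition (a) says that
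\[
 f_c^t:P_{L+t}(c)\to P_L(c_t)
\]
is univalent. Condition (b) implies that $P_{2L}(c_t)$ lies in the interior of $P_L(c_t)$, because it contains no preimage of $\alpha$ of depth at most $L$.

\begin{lem}\label{lem:renewal}
For $4L\le l\le n/2$, the conditional probability given $\cF_n$ that no $t\in(n+l/2,n+l]$ is free after $n$ is at most $e^{-l/100}$.
\end{lem}

\begin{proof}
For $m\le k$, let $E(k,m)$ be the event that $P_m(c_k)$ contains $c$ or $\alpha$. It belongs to $\cF_{k+m}$. It says that $\theta_k$ lies in one of at most three classes, and these are determined by $\cF_k$. Given $\cF_k$, the angle $\theta_k$ is uniform on an arc of length $\frac13$. So \eqref{eqn:class} gives
\begin{equation}\label{eqn:block}
 \PP(E(k,m)\mid\cF_k)\le18\cdot2^{-m/2}.
\end{equation}

Suppose that an even $t\in(n+l/2,n+l]$ is not free after $n$. Then $t+L$ lies in an interval $[k,k+m]$ such that $E(k,m)$ holds, $L\le m\le L+l$ and $n<k\le n+2l$. Indeed, take $m=L+t-k$ if (a) fails, and $(k,m)=(t+L,L)$ if (b) fails.

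If this happens for all such $t$, then these intervals cover at least $l/4-1$ even integers. A minimal subcover splits into two families of pairwise disjoint intervals, and one of the two satisfies $\sum m\ge l/10$. By \eqref{eqn:block}, the events of a given disjoint family occur simultaneously with probability at most $\prod18\cdot2^{-m/2}$. Summing over all such families, we obtain the bound
\[
 2^{-l/40}\Bigl(1+18\sum_{m\ge L}2^{-m/4}\Bigr)^{2l}\le e^{-l/100}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:times}
Almost every $\theta$ has infinitely many good times $n_1<n_2<\cdots$, and no $c_k$ with $k\ge1$ lies in $\bigcap_mP_m(c)$. Put $n_0=0$ and $g_i=n_i-n_{i-1}$. Then almost surely:
\begin{enumerate}
\item $n_i=O(i)$ and $g_i=O(\log i)$.
\item There is $M=M(\theta)$ such that for infinitely many $i$ we have $g_{i-j}\le M+\sqrt j$ for all $0\le j<i$.
\end{enumerate}
Moreover, there is an absolute constant $M_0$ with the following property:
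\begin{enumerate}
\item[(3)] If $n_i\ge2M_0+2$, then at least half of the arc $I_{n_i+2L}(\theta)$ consists of angles satisfying $g_{i+j}\le M_0+\sqrt j$ for all $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn:block} and the Borel--Cantelli lemma, almost surely $c_k\notin P_{\lceil4\log_2k\rceil}(c)$ for all large $k$. If some $c_k$ belonged to $\bigcap_mP_m(c)$, then $f_c^k$ would map this set into itself, and it would contain every $c_{jk}$. This is a contradiction.

It follows that for large $n$, every $t>n+\sqrt n/2$ which is free after $n$ is good. By Lemma~\ref{lem:renewal} with $l=\lceil\sqrt n\rceil$ and the Borel--Cantelli lemma, for all large $n$ there is a good time in $(n,n+\lceil\sqrt n\rceil]$.

Conditioning on $2L$ further levels multiplies probabilities by at most $4^L$. So Lemma~\ref{lem:renewal} gives an absolute constant $C$ with
\begin{equation}\label{eqn:gap}
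 \PP(g_{i+1}>l\mid\cF_{n_i+2L})\le Ce^{-l/100}\qquad(l\le n_i/2).
\end{equation}
Summing \eqref{eqn:gap} over the indices $i+j$, with $l=M_0+\sqrt j$, gives (3).

Let $\hat g_{i+1}=g_{i+1}$ if $g_{i+1}\le n_i/2$, and $\hat g_{i+1}=0$ otherwise. Then $\hat g_{i+1}$ satisfies \eqref{eqn:gap} for all $l$, and almost surely $\hat g_i=g_i$ for large $i$. Now (1) follows from the law of large numbers for martingale differences and the Borel--Cantelli lemma. For each $i$, the probability that $\hat g_{i-j}>M+\sqrt j$ for some $j$ is $O(e^{-M/100})$. By Fatou's lemma, the inequalities in (2) hold for $\hat g$ and infinitely many $i$ with probability $1-O(e^{-M/100})$. The finitely many indices with $\hat g\ne g$ do not matter when $i$ is large. Letting $M\to\infty$, we obtain (2).
\end{proof}

We call $\theta$ \emph{typical} if it satisfies the conclusions of Theorem~\ref{thm:landing} and Lemma~\ref{lem:times}. Until Section~\ref{sec:mass}, $\theta$ is typical, $c=c(\theta)$, and constants may depend on $\theta$.

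\section{Estimate of derivatives}\label{sec:derivative}

\begin{lem}\label{lem:CE}
There exist $\kappa>1$ and $\rho>0$ such that
\begin{equation}\label{eqn:growth}
 |D_{n_j}|\gtrsim\kappa^{j-i}|D_{n_i}|\quad(1\le i\le j),
 \qquad
 \sum_{n_{i-1}<k\le n_i}\frac1{|D_k|}\le\frac{4^{g_i}}{|D_{n_i}|},
\end{equation}
and $Z_n$ is univalent on $\D(c,\rho/|D_n|)$ for every good time $n$. The constants in \eqref{eqn:growth} are uniform over the typical $\theta'\in I_{2L}(\theta)$ with $c(\theta')$ close to $c$. The parameter $c$ is Collet--Eckmann.
\end{lem}

\begin{proof}
Let $n<n'$ be good times. An inverse branch of $f_c^{n'-n}$ maps $P_L(c_{n'})$ univalently onto $P_{L+n'-n}(c_n)$. It does not expand the hyperbolic metrics of the pieces of depth $L$. If $n'-n\ge L$, its image lies in $P_{2L}(c_n)$, so it contracts them by a definite factor. On the pieces $P_{2L}(c_n)$, with $n$ good, these metrics are comparable to the Euclidean one. This proves the first inequality, with constants depending only on the puzzle of depth $2L$, which moves continuously.

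The second inequality follows from $|D_{k+1}|\le4|D_k|$, and the univalence follows from Koebe's theorem. Finally, for $n_{i-1}<k\le n_i$ we have $|D_k|\gtrsim4^{-g_i}\kappa^i$, which is exponentially large in $k$ by Lemma~\ref{lem:times}(1).
\end{proof}

In particular, the series $A$ and $B$ converge absolutely, and $K_c$ has empty interior.

\begin{lem}\label{lem:shrink}
The maximal diameter of the pieces of depth $m$ tends to zero. The map $\psi_c$ extends continuously to the unit circle, and
\begin{equation}\label{eqn:psi}
 \sup_{|\Phi(c')|\le|\zeta|\le2}|\psi_{c'}(\zeta)-\psi_c(\zeta)|\to0
 \qquad\text{as }c'\to c,\ c'\notin\cM^*.
\end{equation}
However, $\psi_c$ does not extend holomorphically across any arc of the circle.
\end{lem}

\begin{proof}
The critical values of the polynomial $f_c^2$ are $c$ and $c_1$, so it satisfies the Collet--Eckmann condition. By \cite{PRS}, there are $r>0$ and $\lambda>1$ such that the components of $f_c^{-m}(\D(z,r))$, $z\in K_c$, have diameter $O(\lambda^{-m})$.

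Choose $m_0$ so that the pieces of depth $m_0$ lie within distance $r/2$ of $K_c$, and write each of them as a finite union of continua of diameter less than $r/2$. Fix $N$. By Lemma~\ref{lem:times}, none of $c_1,\dots,c_N$ lies in $P_m(c)$ for large $m$. So ramified pullbacks of deep pieces are at least $N$ steps apart, and $f_c^{m-m_0}$ has degree $O(2^{m/N})$ on each piece of depth $m$. Such a piece therefore has diameter $O(2^{m/N}\lambda^{-m})$. This tends to zero if $N$ is large, and the continuous extension of $\psi_c$ follows.

For $|\zeta|$ close to $1$ and $c'$ close to $c$, the points $\psi_c(\zeta)$ and $\psi_{c'}(\zeta)$ lie in a piece of depth $m$ and in its continuation respectively. Away from the circle, the B\"ottcher coordinate depends continuously on the parameter. This proves \eqref{eqn:psi}.

If $\psi_c$ extends across an arc, then by its functional equation it extends across the whole circle. The rays whose angles are the preimages of $\theta$ land at $0$. Differentiating the functional equation, we find $\psi_c'(e^{2\pi i\theta_k})=0$ for all $k$. These are infinitely many points, which is impossible.
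\end{proof}

\begin{lem}\label{lem:transversal}
We have $|A|\ne|B|$.
\end{lem}

\begin{proof}
Suppose otherwise, and choose $x_0\ne0$ with $Ax_0+\overline{Bx_0}=0$. Put $x_{k+1}=\overline{x_k/(2c_k)}$. Then $\sum|x_k|<\infty$ and $\sum x_k=Ax_0+\overline{Bx_0}=0$. Consider
\[
 q(z)=\sum_{k\ge0}\frac{x_k}{z-c_k},\qquad
 (f_*q)(z)=\sum_{f_c(u)=z}\overline{q(u)/(2u)^2}.
\]
A direct computation shows that $f_*$ sends $x/(z-w)$ to
\[
 \overline{\Bigl(\frac x{2w}\Bigr)}\Bigl(\frac1{z-f_c(w)}-\frac1{z-c}\Bigr).
\]
Hence $f_*q=q-(\sum x_k)/(z-c)=q$. For a large disk $\Delta$ centered at $0$, we get $\int_\Delta|q|\le\int_{f_c^{-1}(\Delta)}|q|$, while $f_c^{-1}(\Delta)\Subset\Delta$. So $q$ vanishes outside $K_c$, and the measure $\sum x_k\delta_{c_k}$ annihilates all polynomials. By Mergelyan's theorem, polynomials are dense in $C(K_c)$, so this measure is zero. Since the $c_k$ are distinct, $x_0=0$, a contradiction.
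\end{proof}

\section{Scaling limit}\label{sec:scaling}

\begin{lem}\label{lem:window}
There exists $\varepsilon_0>0$ with the following property. Let $n$ be a good time and $(a,b)=(\bar c+u_1,c+u_0)$, where $|u_0|,|u_1|\le\varepsilon_0/|D_n|$. Then $|D_k(a,b)|\asymp|D_k|$ for $k\le n$, and $z_n(a,b)=Z_n(w)$ for a point $w\in\D(c,\rho/(2|D_n|))$ satisfying
\[
 w=c+Au_0+Bu_1+o(1/|D_n|)\qquad(n\to\infty).
\]
\end{lem}

\begin{proof}
Put $r=\rho/|D_n|$, and extend the sequence $u_k$ with period two. On $\D(c,r)$, the maps $Z_k$ are univalent for $k\le n$ and non-vanishing for $k<n$. We look for points $w_k\in\D(c,r/2)$ with $Z_k(w_k)=z_k(a,b)$. This means that $w_0=c+u_0$ and
\[
 Z_k(w_k)=Z_k(w_{k-1})+u_k\qquad(1\le k\le n).
\]
By Koebe's theorem, as long as $w_{k-1}\in\D(c,r/2)$, this has a solution with $|w_k-w_{k-1}|\lesssim|u_k|/|D_k|$. Since $\sum1/|D_k|<\infty$, the induction goes through if $\varepsilon_0$ is small. For fixed $k$ we have $w_k-w_{k-1}=u_k/D_k+o(r)$ as $n\to\infty$. Dominated convergence gives the formula for $w=w_n$.

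Since $Z_k$ is univalent and non-vanishing on $\D(c,r)$,
\[
 \Bigl|\log\frac{z_k(a,b)}{Z_k(w)}\Bigr|\lesssim\frac{|w_k-w|}r\lesssim\sum_{j>k}\frac1{|D_j|}\qquad(k<n).
\]
The right-hand side is summable in $k$. Hence $|D_k(a,b)|\asymp|Z_k'(w)|\asymp|D_k|$.
\end{proof}

For $\tau\in(0,\frac12)$, let $Q=\{t+2\pi is\mid0<t<\tau,\ |s|<\tau\}$. We call the part of $\partial Q$ on the imaginary axis its \emph{base}. For a good time $n$ and $\zeta\in Q$, put
\[
 \gamma_n(\zeta)=\Phi^{-1}\bigl(\exp(2^{-n}\zeta+2\pi i\theta)\bigr),\qquad
 v_n(\zeta)=|D_n|\,(\gamma_n(\zeta)-c).
\]

\begin{thm}\label{thm:scaling}
Let $0<\varepsilon\le\varepsilon_0$. Every sequence of good times tending to infinity has a subsequence along which $\theta_n\to\theta_\infty$, the arc $I_{2L}(\theta_n)$ is constant, and the following holds for some $\tau$. We have $|v_n|<\varepsilon$, and $v_n$ converges uniformly on $Q$ to a map $V$ which is continuous on $\overline Q$. The map
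\begin{equation}\label{eqn:G}
 G=AV+B\overline V
\end{equation}
is holomorphic and univalent on $Q$, and it does not extend holomorphically across any interval of the base. Furthermore, $|B|<|A|$.
\end{thm}

\begin{proof}
Pass to a subsequence so that the assertions on $\theta_n$ hold and the maps $w\mapsto Z_n(c+w/|D_n|)$ converge to a univalent map $F$ on $\D(0,\rho)$. By Lemma~\ref{lem:window},
\begin{equation}\label{eqn:limit}
 z_n(c+v/|D_n|)\to F(Av+B\bar v)\qquad\text{uniformly for }|v|\le\varepsilon .
\end{equation}
By Lemma~\ref{lem:transversal} the limit is injective. So on $|v|=\varepsilon$ it stays at distance at least $2\delta>0$ from $F(0)$.

Put $\Psi(\zeta)=\psi_c(\exp(\zeta+2\pi i\theta_\infty))$. Then $\Psi(0)=\lim c_n=F(0)$. Choose $\tau$ so that $\Psi(\overline Q)$ lies in $\D(F(0),\delta)$ and in the image of $|v|<\varepsilon$ under the limit map. Since $n$ is even, for $c'=\gamma_n(\zeta)$ we have
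\[
 z_n(c')=\psi_{c'}\bigl(\exp(\zeta+2\pi i\theta_n)\bigr).
\]
By \eqref{eqn:psi}, this equals $\Psi(\zeta)+o(1)$, uniformly over those $\zeta$ for which $|v_n(\zeta)|\le\varepsilon$. Comparing with \eqref{eqn:limit}, we see that $|v_n|\ne\varepsilon$ on $Q$ for large $n$. The set $v_n(Q)$ is connected, and it accumulates at $0$ because $\cR(\theta)$ lands at $c$. Hence $|v_n|<\varepsilon$ on $Q$.

Now \eqref{eqn:limit} shows that $Av_n+B\bar v_n$ converges uniformly to $G=F^{-1}\circ\Psi$, which has the stated properties by Lemma~\ref{lem:shrink}. Finally, the $v_n$ preserve orientation. So does their injective limit $V$, and thus $|B|<|A|$.
\end{proof}

\section{Non-conformality}\label{sec:nonconformal}

We call an angle \emph{dyadic} if it is eventually mapped to $0$. The following lemma lets us prescribe the orbit for a bounded time after a good time.

\begin{lem}\label{lem:word}
Let $w$ be the landing point for $f_c$ of a dyadic angle $t$. For all sufficiently large even $j$, the map $f_c^j:P_{j+L}(w)\to P_L(\beta)$ is univalent and the following holds. Let $n\ge j$ be a good time of $\theta$, and let $\theta'\in I_{n+2L}(\theta)$ satisfy $\theta'_n\in I_{j+2L}(t)$. Then $n+j$ is a good time of $\theta'$, and $\theta'_{n+j}$ lies in the class of $P_L(\beta)$.
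\end{lem}

\begin{proof}
We have $\beta\notin P_0(c)$. The orbit of $w$ is finite, so it does not contain $c$, and the pieces shrink. Hence for large $j$ we have $f_c^k(w)\notin P_{L+j-k}(c)$ for $0<k\le j$. This gives the univalence. Also $\alpha\notin P_L(\beta)$. The angles $\theta$ and $\theta'$ have the same classes of depth at most $j+2L$. So $n+j$ is free after $n$ for $\theta'$.
\end{proof}

\begin{cor}\label{cor:tip}
For almost every $\theta$, the diameter of the class of $P_m(c)$ tends to zero.
\end{cor}

\begin{proof}
Let $X$ be the set of typical angles for which this diameter is always at least $\delta>0$, and let $\theta\in X$. Choose a dyadic angle in the interior of each arc of level $2L$, and take $j$ as in Lemma~\ref{lem:word} for all of them. For each large good time $n$, the lemma provides a subarc of $I_{n+2L}(\theta)$ of relative length $2^{-j}$.

The class of $P_L(\beta)$ is a single interval. For typical $\theta'$ in the subarc, the class of $\theta'$ of depth $n+j+L$ is an unramified pullback of it, hence an interval of length at most $2^{-n}$. So $\theta'\notin X$. Thus $X$ has no density point and is a null set.
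\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
By Lemma~\ref{lem:CE} and Theorem~\ref{thm:scaling}, it remains to show that the set $X$ of typical angles with $B=0$ is null. Suppose that $\theta\in X$ is a density point. For a preimage $w\in K_c$ of $\beta$, put
\[
 T(w)=\sum_{k\ge1\text{ odd}}\frac1{Z_k'(w)} .
\]
We will show that $T$ is both bounded and unbounded over an interval of dyadic angles.

\emph{Step 1: the partial sums of $B$ are almost affine.} Let $n=n_i$ run through the good times given by Lemma~\ref{lem:times}(2), and let $B_n(c')$ be the sum of $1/D_k(c')$ over odd $k\le n$. For $l\le i$, consider the sum of $1/D_k(a,b)$ over odd $k\in(n_{l-1},n_l]$. It is holomorphic on the bidisk of radius $\varepsilon_0/|D_{n_l}|$ around $(\bar c,c)$, and it is $O(4^{g_l}/|D_{n_l}|)$ there by Lemma~\ref{lem:window} and \eqref{eqn:growth}.

For small $\varepsilon>0$, independent of $l$ and $i$, we have $\varepsilon/|D_n|\le\varepsilon_0/(2|D_{n_l}|)$. By Cauchy's estimate, on the bidisk of radius $\varepsilon/|D_n|$ this sum differs from its affine Taylor polynomial by
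\[
 O\bigl(4^{g_l}|D_{n_l}|/|D_n|^2\bigr)=O\bigl(4^{M+\sqrt{i-l}}\kappa^{-(i-l)}/|D_n|\bigr).
\]
Summing over $l$, we get real-affine maps $\ell_n:\C\to\C$ such that
\begin{equation}\label{eqn:affine}
 |D_n|\,B_n(c+v/|D_n|)=\ell_n(v)+O(1)\qquad(|v|\le\varepsilon).
\end{equation}
Apply Theorem~\ref{thm:scaling} with this $\varepsilon$. Let $I$ be a non-empty open interval contained in the constant arc $I_{2L}(\theta_n)$ and in $(\theta_\infty-\tau,\theta_\infty+\tau)$.

\emph{Step 2: $T$ is bounded over $I$.} Let $t\in I$ be dyadic with landing point $w$, and put $v(t)=V(2\pi i(t-\theta_\infty))$. Fix a large even $j$. The angles $\theta'$ of Lemma~\ref{lem:word} form an arc of level $n+j+2L$, and $n+j$ is good for them. At least half of this arc satisfies the bound of Lemma~\ref{lem:times}(3) after time $n+j$. Since $\theta$ is a density point of $X$, for large $n$ we can choose such a $\theta'$ in $X$. Put $c'=c(\theta')$ and $v'=|D_n|(c'-c)$.

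By Theorem~\ref{thm:scaling}, $|v'|\le\varepsilon$, and $v'\to v(t)$ if we let first $n$ and then $j$ tend to infinity. Since $B$ vanishes at $c'$,
\begin{equation}\label{eqn:tail}
 -D_n(c')B_n(c')=\sum_{\substack{k\le j\\k\text{ odd}}}\frac{D_n(c')}{D_{n+k}(c')}
 +O\Bigl(\Bigl|\frac{D_n(c')}{D_{n+j}(c')}\Bigr|\Bigr).
\end{equation}
Here the remainder is bounded by \eqref{eqn:growth} for $c'$ and by the choice of $\theta'$, with a constant independent of $t$, $j$ and $n$.

As $n\to\infty$, the points $z_n(c')$ accumulate only in $P_{j+2L}(w)$. On this piece $|Z_k'|\asymp|Z_k'(w)|$ for $k\le j$, by Lemma~\ref{lem:word} and Koebe's theorem. The numbers $|Z_k'(w)|$ grow exponentially, and the piece shrinks to $w$. So the right-hand side of \eqref{eqn:tail} tends to $T(w)$ in the same double limit.

Now use $|D_n(c')|\asymp|D_n|$ and \eqref{eqn:affine}. We obtain a constant $C$, independent of $t$, with the following property: every neighborhood of $v(t)$ contains, for all large $n$, a point $v'$ with
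\begin{equation}\label{eqn:compare}
 C^{-1}|T(w)|-C\le|\ell_n(v')|\le C|T(w)|+C .
\end{equation}
The points $v(t)$ are not collinear. Otherwise $G$ would map an interval of the base into a line, and it would extend by reflection. Applying the upper bound in \eqref{eqn:compare} to three non-collinear points, we see that the $\ell_n$ are uniformly bounded on $|v|\le\varepsilon$. By the lower bound, $T(w)$ is bounded over all dyadic $t\in I$.

\emph{Step 3: $T$ is unbounded over $I$.} Again choose a dyadic angle in the interior of each arc of level $2L$. For a good time $m$, pull back the one in $I_{2L}(\theta_m)$ to a dyadic angle in $I_{m+2L}(\theta)$, and let $y_m$ be its landing point. Then $y_m\to c$. By Koebe's theorem, $|Z_k'(y_m)|\asymp|D_k|$ for $k\le m$. Since $f_c^m(y_m)$ takes finitely many values, $\sum_{k>m}1/|Z_k'(y_m)|\lesssim1/|D_m|$. Therefore
\[
 S_m:=\sum_{k\ge0\text{ even}}\frac1{Z_k'(y_m)}\longrightarrow A,
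\]
and $A\ne0$ by Lemma~\ref{lem:transversal}.

Choose an even $p$ and an angle in $I$ which is mapped to $\theta$ after $p+1$ steps. Its landing point $w_*$ satisfies $f_c^p(w_*)=0$, and $Z_p'(w_*)\ne0$ because $0$ is not periodic. Pulling back the angles of $y_m$, we get dyadic angles in $I$ with landing points $w_m\to w_*$ such that $f_c^{p+1}(w_m)=y_m$. Then
\[
 T(w_m)=\sum_{k<p\text{ odd}}\frac1{Z_k'(w_m)}+\frac{\overline{S_m}}{Z_{p+1}'(w_m)}.
\]
The first sum is bounded, and $Z_{p+1}'(w_m)\to0$. Hence $T(w_m)\to\infty$, which contradicts Step~2.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first show that $\nu$ is not close to uniform at good times.

\begin{lem}\label{lem:Schwarz}
Let $\theta$ be typical. Suppose that $B\ne0$ and $\nu(\{\theta\})=0$. Then there is no sequence of good times $n\to\infty$ along which the normalized restriction of $\nu$ to $I_{n+2L}(\theta)$, rescaled to the unit interval, converges to the Lebesgue measure.
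\end{lem}

\begin{proof}
Suppose that there is one, and pass to a subsequence as in Theorem~\ref{thm:scaling}. By assumption, there are an open interval $J\subset(-\tau,\tau)$ and positive numbers $\sigma_n\to0$ such that
\begin{equation}\label{eqn:linear}
 \xi(\theta+2^{-n}s)=\xi(\theta)+\sigma_n(s+o(1))\qquad(s\in J).
\end{equation}

Fix $\zeta_0\in Q$. Let $m_n$ be a M\"obius map from $\hat\C\setminus\overline\D$ onto $\D$ such that $h_n=m_n\circ\varphi$ vanishes at $\gamma_n(\zeta_0)$. Since $v_n\to V$, the distance from $\gamma_n(\zeta_0)$ to $\cM^*$ is comparable to $1/|D_n|$. So, along a subsequence, the maps $v\mapsto h_n(c+v/|D_n|)$ converge on $V(Q)$ to a univalent map $h:V(Q)\to\D$.

The convergence $v_n\to V$ is uniform, and $V$ is uniformly continuous. By Lemma~\ref{lem:conformal}(2), the maps $U_n=h_n\circ\gamma_n$ therefore converge \emph{uniformly} on $Q$ to $U=h\circ V$, and $U$ extends continuously to $\overline Q$. Being quasiconformal on $Q$, the map $U$ is not constant on any interval of the base.

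Consider the M\"obius maps
\[
 N_n(\zeta)=m_n\Bigl(e^{i\xi(\theta)}\Bigl(1+\frac{\sigma_n\zeta}{2\pi}\Bigr)\Bigr),
\]
which send the right half-plane into $\D$. For almost every $s\in J$, all the rays $\cR(\theta+2^{-n}s)$ land, and \eqref{eqn:linear} gives
\[
 \lim_{t\to0}U_n(t+2\pi is)=m_n\bigl(e^{i\xi(\theta+2^{-n}s)}\bigr)=N_n(2\pi is+o(1)).
\]
The left-hand side has modulus one and tends to $U(2\pi is)$. A subsequence of $N_n$ converges either to a M\"obius map, or to a constant away from one point. The second case is excluded because $U$ is not constant on $2\pi iJ$. So we obtain a M\"obius map $N$ from the right half-plane onto $\D$ which agrees with $U$ on $2\pi iJ$.

The map $N^{-1}\circ U$ is continuous and injective on $Q\cup2\pi iJ$. It sends $Q$ into the right half-plane and is the identity on $2\pi iJ$. So its image contains a half-disk $\Delta\subset Q$ whose diameter $\Lambda$ lies in $2\pi iJ$, and its inverse is continuous up to $\Lambda$. Hence
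\[
 W=h^{-1}\circ N=V\circ(N^{-1}\circ U)^{-1}
\]
is holomorphic on $\Delta$, continuous up to $\Lambda$, and equal to $V$ on $\Lambda$.

By \eqref{eqn:G}, $(|A|^2-|B|^2)V=\bar AG-B\overline G$. Since $B\ne0$, the function
\[
 S=\frac{\bar AG-(|A|^2-|B|^2)W}{B}
\]
is holomorphic on $\Delta$ and equal to $\overline G$ on $\Lambda$. Thus $G+S$ and $i(G-S)$ are real on $\Lambda$, and both extend across $\Lambda$ by reflection. So does $G$, contrary to Theorem~\ref{thm:scaling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ratios $R_n(\theta)=\nu(I_n(\theta))/|I_n(\theta)|$ form a martingale for the Lebesgue measure. They are positive, since distinct typical angles satisfying Corollary~\ref{cor:tip} have distinct landing points. Put
\[
 \delta_{n,j}=1-\EE\bigl((R_{n+j}/R_n)^{1/2}\mid\cF_n\bigr)\in[0,1).
\]
If $\delta_{n,j}$ is small, then the normalized $\nu$-masses of the $2^j$ arcs of level $n+j$ in $I_n(\theta)$ are close to the uniform distribution in total variation. By Theorem~\ref{thm:typical} and Lemma~\ref{lem:Schwarz}, for almost every $\theta$ there are therefore $j$ and $\delta>0$ such that $\delta_{n+2L,j}\ge\delta$ for all large good times $n$.

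For all $j$ and $0\le r<j$, the sequence
\[
 R_{r+kj}^{1/2}\Big/\prod_{i<k}(1-\delta_{r+ij,j})\qquad(k\ge0)
\]
is a non-negative martingale, so it is almost surely bounded. Good times have positive lower density by Lemma~\ref{lem:times}(1). Thus for every large $n$, some residue class modulo $j$ contains a number of indices $m\le n-j$ with $\delta_{m,j}\ge\delta$ that is at least proportional to $n$. Since $R_{m+1}\le2R_m$, it follows that $R_n(\theta)$ tends to zero exponentially fast for almost every $\theta$.

For almost every $\theta$, the distance from $\theta$ to the endpoints of $I_n(\theta)$ exceeds $2^{-n}/n^2$ for large $n$. We conclude that
\begin{equation}\label{eqn:rate}
 \nu([\theta-h,\theta+h])=O(h^{1+\varepsilon})
\end{equation}
for some $\varepsilon=\varepsilon(\theta)>0$. This is the second assertion.

Let $\Theta$ be the set of typical angles satisfying \eqref{eqn:rate} and Corollary~\ref{cor:tip}. It has full measure, and $\xi(\Theta)$ has length zero because $\xi'=0$ on $\Theta$. Suppose that $\varphi^{-1}(re^{i\sigma})\to c(\theta)$ as $r\to1$, with $\theta\in\Theta$. For parameters near $c(\theta)$, the critical value lies in the continuation of $P_m(c(\theta))$. So the argument of $\Phi$ along this curve tends to $2\pi\theta$, by Corollary~\ref{cor:tip}. The curve thus eventually lies between any two landing rays $\cR(\theta^-)$ and $\cR(\theta^+)$ with $\theta^-<\theta<\theta^+$. Since $\xi$ is continuous at $\theta$, we get $e^{i\sigma}=e^{i\xi(\theta)}$.

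Hence $\omega(c(\Theta))=0$. The set $c(\Theta)$ and its two rotations carry $\mu$, so $\omega$ and $\mu$ are mutually singular.
\end{proof}

\section{Proof of Theorem~\ref{thm:mass}}\label{sec:mass}

The support of $\omega$ is $\partial\cM^*$. By \cite[Theorem~1.2]{IM}, the boundary of the component of period one contains an arc which is relatively open in $\partial\cM^*$. Hence $\omega(\cO)>0$. For $c\in\cO$ the critical orbit converges to a parabolic cycle \cite{HS}, so $D_k\to0$. It therefore suffices to prove the last assertion of the theorem.

We will fix a small $\delta>0$, then a large $N$, and then a small $r_0\le\delta^4$ such that $|z_k|\ge\frac32$ for all $k\le N$ and all $c\in\cM^*\cap\D(-2,r_0)$. For $n>N$, say that such a $c$ \emph{survives until $n$} if $|z_k|\ge k^{-10}$ for $N<k<n$. Let $X_n$ be the set of $c$ which survive until $n$ and satisfy $|z_n|<n^{-10}$.

\begin{lem}\label{lem:BC}
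If $c$ survives until $n$, then $|D_k|\ge e^{\sqrt k}$ for $k\le n$. If $c\in X_n$, then $\sum_{k<n}|D_k|/|z_k|\le n|D_n|$.
\end{lem}

\begin{proof}
Put $\varrho(z)=(|z^2-4|+\delta^3)^{-1/2}$ and $E_k=|D_k|\varrho(z_k)$. We have $\frac13\le\varrho\le\delta^{-3/2}$ on $|z|\le2$, and $\varrho\le1$ on $|z|\le1$. Since $|f_c(z)^2-4|=|z|^2|z^2-4|+O(\delta^4)$, for $\delta\le|z|\le2$ we get
\[
 |f_c(z)^2-4|+\delta^3\le(1+O(\delta))\,|z|^2\,(|z^2-4|+\delta^3).
\]
Hence $E_{k+1}\ge\frac32E_k$ whenever $|z_k|\ge\delta$.

The first assertion is clear for $k\le N$. We prove it by induction, dividing time into consecutive blocks $[k,k')$. If $|z_k|\ge\delta$, let $k'=k+1$. If $\eta=|z_k|<\delta$, then $k>N$ and $\eta\ge k^{-10}$. In this case, let $p$ be the first index with
\[
 \eta^2|D_p|>\frac{|z_p|}{100(p+1)^2},
\]
and let $k'=k+1+p$. By the induction hypothesis, $p\lesssim\log^2(1/\eta)\lesssim\log^2k$, so $p<k$.

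We have $|f_c^{k+1}(c)-c|=\eta^2$. The differences $e_j=Z_j(f_c^{k+1}(c))-z_j$ satisfy
\[
 \frac{e_{j+1}}{D_{j+1}}=\frac{e_j}{D_j}\Bigl(1+\frac{e_j}{2z_j}\Bigr).
\]
By the choice of $p$, it follows that $|e_j|\le2\eta^2|D_j|$ for $j\le p$, and that
\begin{equation}\label{eqn:bound}
 |z_{k+1+j}|\ge\tfrac12|z_j|\quad(j<p),\qquad
 |D_{k+1+j}|\asymp\eta|D_k||D_j|\quad(j\le p).
\end{equation}
Since $|z_p|\ge(p+1)^{-10}$, we obtain
\[
 |D_{k'}|\gtrsim\frac{|D_k|}{\eta\log^{24}(1/\eta)},\qquad
 \sum_{k\le j<k'}\frac{|D_j|}{|z_j|}\lesssim\frac{|D_k|}\eta\lesssim|D_{k'}|\log^{24}k,
\]
with absolute constants. So for small $\delta$ we have $E_{k'}\ge\frac32E_k$ for every block.

The blocks starting before time $k$ have length $O(\log^2k)$, and inside a block the derivative drops by at most a factor $O(k^{10})$. Hence
\[
 |D_k|\ge C^{-1}k^{-10}(3/2)^{k/(C\log^2k)}
\]
for some $C=C(\delta)$. This exceeds $e^{\sqrt k}$ for $k>N$ if $N$ is large, which completes the induction.

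If $|z_n|<n^{-10}$, then by \eqref{eqn:bound} the time $n$ is not interior to a block. Each block $[k,k')$ before $n$ contributes at most $C(\delta)E_{k'}\log^{24}n$ to the sum in the second assertion. The numbers $E_{k'}$ grow geometrically up to $E_n\le|D_n|$, so the sum is at most $n|D_n|$.
\end{proof}

Let $c\in X_n$ and $r=\varepsilon/(n|D_n|)$, where $\varepsilon$ is a small absolute constant. Take $c'=c+v$ with $|v|\le r$. The differences $e_k=z_k(c')-z_k$ satisfy $e_0=v$ and
\[
 \frac{e_{k+1}}{D_{k+1}}=\frac{e_k}{D_k}\Bigl(1+\frac{e_k}{2z_k}\Bigr)+\frac{u_{k+1}}{D_{k+1}},
\]
where $u_k$ is alternately $v$ and $\bar v$. By Lemma~\ref{lem:BC} and induction, $|e_k|\lesssim|D_k||v|$ and
\[
 \frac{e_n}{D_n}=\sum_{k\le n}\frac{u_k}{D_k}+O(\varepsilon|v|).
\]
For $c=-2$ we have $D_k=-4^k$ for $k\ge1$. So if $N$ is large and $r_0$ is small, the sum is close to $(14v-4\bar v)/15$. Therefore
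\begin{equation}\label{eqn:bilip}
 \tfrac12|D_n||v|\le|z_n(c')-z_n|\lesssim|D_n||v| .
\end{equation}

Since $z_n(-2)=2$, the upper bound shows that $-2\notin\D(c,r)$. Hence $\D(c,r)\subset\D(-2,2r_0)$. By the lower bound, $X_n\cap\D(c,r)$ lies in a disk of radius $O(n^{-9}r)$ around $c$. So Lemma~\ref{lem:conformal}(1) gives
\[
 \omega(X_n\cap\D(c,r))\lesssim n^{-4}\,\omega(\D(c,r)).
\]
By Besicovitch's covering theorem, $X_n$ is covered by such disks with bounded overlap. Thus
\begin{equation}\label{eqn:excluded}
 \sum_{n>N}\omega(X_n)\lesssim N^{-3}\,\omega(\D(-2,2r_0)),
\end{equation}
with an absolute constant.

Finally, $-2\in\cM^*\subset\overline{\D(0,2)}$. A Brownian path from infinity first meets $\overline{\D(0,2)}$ inside $\D(-2,r/2)$ with probability comparable to $r$, and then it stops in $\D(-2,r)$ with probability bounded below. So $\omega(\D(-2,r))\gtrsim r$. Consequently, there are arbitrarily small $r_0$ with
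\[
 \omega(\D(-2,2r_0))\le4\,\omega(\D(-2,r_0)).
\]
For large $N$ and such $r_0$, \eqref{eqn:excluded} shows that at least half of the harmonic measure of $\D(-2,r_0)$ is carried by parameters which survive forever. By Lemma~\ref{lem:BC}, they satisfy $|D_k|\ge e^{\sqrt k}$ for all $k$. This proves Theorem~\ref{thm:mass}. \qed

\end{document}
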